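\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\CR}{\operatorname{CR}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\fh}{\mathfrak h}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{Boundary continuity of quantum Loewner evolution at all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the quantum Loewner evolutions of Miller and Sheffield, which are built from radial SLE$_\kappa$, $\kappa>1$, by resampling the tip. We prove that almost surely, at all times simultaneously, the boundary of the unexplored domain is a continuous curve. This was known at a fixed time for $\kappa\neq4$. For the critical process QLE$(4,1/4)$ it is new even at a fixed time. The obstacle is that H\"older estimates are unavailable both at $\kappa=4$ and near times at which a region is swallowed. We replace them by a bound on the number of Whitney squares of a given size met by a hyperbolic geodesic.
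\end{abstract}

\noindent{\bf Key words or phrases:} quantum Loewner evolution, Gaussian free field, critical Liouville quantum gravity, local connectivity, branching random walk.

\tableofcontents

\section{Introduction}

\subsection{The model and main results}

We consider a growth process in the unit disc $\D$, started from the unit circle and aimed at the origin. The region still unexplored at time $t$ is a simply connected domain $D_t\ni0$, and $f_t:\D\to D_t$ is the conformal map with $f_t(0)=0$ and $f_t'(0)=e^{-t}$. Fix $\kappa>1$ and set
\[
Q=\frac2{\sqrt\kappa}+\frac{\sqrt\kappa}2,\qquad \sigma=\frac2{\sqrt\kappa},\qquad \beta=\frac{\kappa+6}{2\sqrt\kappa}.
\]
Note that $Q\ge2$, with equality only at $\kappa=4$.

All fields are distributions on $\D$ modulo additive constants. Let $\Gamma$ be the free boundary Gaussian free field, with covariance $-\log|z-w|-\log|1-z\bar w|$. Let $U$ be an independent uniform point of $\partial\D$, and let $\mu$ be the law of
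\[
\big(\Gamma+\sigma\log|\cdot-U|-\beta\log|\cdot|,\ U\big).
\]
By Girsanov's theorem, $\Gamma+\sigma\log|\cdot-U|$ has the law of $\Gamma$ weighted by the total mass of the chaos measure $e^{-\Gamma/\sqrt\kappa}$ on the circle, which is subcritical since $\kappa>1$. In particular, this law is absolutely continuous with respect to that of $\Gamma$. Given the field, $U$ is distributed according to its normalized chaos measure.

For $\delta>0$, the \emph{$\delta$-approximation} of \cite[Section 6]{MS} is defined as follows. Sample $(h,U_0)$ from $\mu$. Run an otherwise independent radial SLE$_\kappa$ from $U_0$ during time $\delta$, and put
\[
h_t=h\circ f_t+Q\log|f_t'|.
\]
At time $\delta$, forget the tip and draw a new one from the conditional law of $U$ given that the field is $h_\delta$. Then iterate. This gives a radial Loewner chain with a piecewise continuous driving point $U_t$. Running the SLE preserves $\mu$, by the reverse radial coupling of \cite[Section 5]{MS}, and resampling preserves $\mu$ by definition. Thus
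\begin{equation}\label{stat}
(h_t,U_t)\text{ has law }\mu\text{ for each fixed }t\ge0 .
\end{equation}

A \emph{quantum Loewner evolution} (QLE) is any limit in law of $(f_t(z))$ along a sequence $\delta\to0$, for locally uniform convergence on $[0,\infty)\times\D$. It is denoted QLE$(\gamma^2,\eta)$, where $\gamma^2=\min(\kappa,16/\kappa)$ and $\eta=3/\kappa-1/2$. Miller and Sheffield proposed it as the scaling limit of the dielectric breakdown model on random planar maps. The value $\kappa=2$ corresponds to diffusion limited aggregation and $\kappa=6$ to the Eden model. The value $\kappa=4$ gives QLE$(4,1/4)$, which lives on critical Liouville quantum gravity.

Locally uniform convergence carries no information on $\partial D_t$, so it is natural to ask whether this boundary is a curve. For SLE the answer is yes, at all times \cite{RS,LSW}. For QLE it is proved in \cite[Theorem 1.4]{MS} that, if $\gamma<2$ and $t$ is fixed, then $f_t$ is almost surely H\"older continuous. This leaves two cases undecided: the critical process, and exceptional times. We settle both. For a conformal map $f$ on $\D$, put
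\[
\Lambda(f,\eps)=\sup_{|x|=1}\int_{1-\eps}^1|f'(sx)|\,ds .
\]

\begin{theorem}\label{th:all}
Let $\kappa>1$ and let $(f_t)$ be a QLE. Almost surely, for every $t\ge0$, we have $\Lambda(f_t,\eps)\to0$ as $\eps\to0$. In particular, almost surely for every $t\geq 0$, the map $f_t$ extends continuously to $\overline\D$, the set $\partial D_t$ is a continuous closed curve, and each point of $\partial D_t$ is the endpoint of a hyperbolic geodesic of finite Euclidean length.
\end{theorem}

When $\kappa\le4$ we also obtain continuity in time.

\begin{theorem}\label{th:joint}
Let $\kappa\in(1,4]$, $\theta\in(0,1/8)$ and $T>0$. Almost surely there is $M<\infty$ such that
\begin{equation}\label{modulus}
|f_t(z)-f_t(w)|\le M\Big(\log\Big(2+\frac1{|z-w|}\Big)\Big)^{-\theta},\qquad t\le T,\ z,w\in\overline\D .
\end{equation}
The map $(t,z)\mapsto f_t(z)$ is continuous on $[0,T]\times\overline\D$. Along the sequence which defines the QLE, the approximations converge in law for the uniform norm on this set.
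\end{theorem}

Theorem \ref{th:joint} rests on the following statement, which makes no assumption on how the fields and the map are coupled. For $Q>2$, a H\"older bound of this kind is the content of \cite[Section 8]{MS}. The new case is $Q=2$.

\begin{theorem}\label{th:coupling}
Let $Q\ge2$ and $\theta\in(0,1/8)$. Let $h,\tilde h$ be random fields whose laws are absolutely continuous with respect to that of $\Gamma$. Let $f:\D\to\D$ be a random univalent map on the same probability space, such that
\begin{equation}\label{change}
\tilde h=h\circ f+Q\log|f'|+b
\end{equation}
for some bounded random function $b$. Then there is a finite random variable $M$ such that
\[
\Lambda(f,\eps)\le M(\log(1/\eps))^{-\theta},\qquad \eps\le1/2 .
\]
The variable $M$ is tight over any family of such couplings in which the laws of $h$ and of $\tilde h$ are fixed, and in which $1/|f'(0)|$ and $\osc b=\sup b-\inf b$ are bounded by a constant.
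\end{theorem}

\begin{remark}
Taking $\delta>t$ shows that Theorem \ref{th:coupling} applies to radial SLE$_4$. The uniformizing map of SLE$_4$ has modulus of continuity $(\log(1/\eps))^{-1/3+o(1)}$ \cite{KMS1}, so a power of the logarithm is the right scale at $Q=2$. We do not claim that the exponent $1/8$ is optimal.
\end{remark}

\subsection{Related work and open problems}

The comparison of the two fields in \eqref{change} at small scales comes from \cite{MS}. For $Q>2$ it can be combined with a union bound, which fails at $Q=2$. Kavvadias, Miller and Schoug \cite{KMS1} use Liouville quantum gravity to treat the critical curves SLE$_4$ and SLE$_8$. Their arguments rely on the independence of the curve and the field, which is destroyed by resampling the tip.

Our estimates on the field are versions of two properties of the branching random walk in the boundary case. The minimum at generation $n$ eventually exceeds $(\frac12-o(1))\log n$, as shown by Hu and Shi \cite{HS}, and no branch visits low levels often. Madaule, Rhodes and Vargas \cite[Lemmas 3.2 and 3.3]{MRV} combined these two properties to prove the continuity of a complex cascade, and Section \ref{sec:gauss} uses their first moment and stopping time technique. Related bounds on sums along branches appear in \cite{AHS,SB}, and in the work of Ding and Gwynne \cite{DG} on the critical Liouville metric.

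A variant of QLE parametrized by quantum natural time was constructed for $\kappa=6$ in \cite{MS2}, where it describes the growth of metric balls. Ang and Mithal \cite{AM} constructed this variant for further parameters with $\gamma<2$ and determined its phases. We do not treat it here.

Some questions are not addressed by our method. We do not know whether the boundary of QLE$(4,1/4)$ is conformally removable, as SLE$_4$ is \cite{KMS2}. For $\kappa>4$ we prove no regularity in the time variable.

\section{Proof of the main results}

We first set up notation and state five auxiliary results. We then deduce the three theorems. The auxiliary results are proved in Sections \ref{sec:geom}, \ref{sec:gauss} and \ref{sec:field}.

\subsection{Conventions and classical facts}

The letters $c,C$ stand for positive constants whose values may vary. They may depend on $\kappa$ and on fixed exponents, but never on $\delta$. We write $x\asymp y$ if $cy\le x\le Cy$.

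Let $D\subset\D$ be simply connected, and let $\CR_D(w)\le1$ be its conformal radius seen from $w$. Geodesics refer to the hyperbolic metric $|dw|/\CR_D(w)$. We use the following facts \cite{Pom,Law}.
\begin{itemize}
\item (Koebe) We have $\dist(w,\partial D)\le\CR_D(w)\le4\dist(w,\partial D)$, and $\log\CR_D$ is $4$-Lipschitz for the hyperbolic metric.
\item (Beurling) The part of $\partial D$ contained in a disc of radius $\tau$ has harmonic measure at most $C(\tau/\dist(w,\partial D))^{1/2}$ from $w$.
\item (Gehring--Hayman) The Euclidean length of a geodesic segment is at most $C$ times that of any path in $D$ with the same endpoints.
\end{itemize}

For a geodesic segment $\alpha$ of $D$, let $\ell_j(\alpha)$ be the hyperbolic length of $\alpha\cap\{\CR_D>e^{-j}\}$. Put $L_j(D)=\sup_\alpha\ell_j(\alpha)$. Splitting according to the value of $\CR_D$ gives
\begin{equation}\label{length}
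\text{Euclidean length of }\alpha\cap\{\CR_D\le e^{-j}\}\ \le\ \sum_{i\ge j}e^{-i}\ell_{i+1}(\alpha).
\end{equation}
By Fatou's lemma, $L_j(f(\D))$ and $\Lambda(f,\eps)$ are lower semicontinuous in $f$ for locally uniform convergence.

\subsection{Notations}

Let $I$ be a dyadic arc of the circle, and let $|I|=n$ be its generation, so that $I$ has length $2\pi2^{-n}$. Its ancestors are $I_0,\dots,I_n=I$. A \emph{branch} is a decreasing sequence of arcs, one in each generation. With $x_I$ the midpoint of $I$, put
\[
z_I=(1-2^{-n})x_I,\qquad W_I=\{sx:\ x\in I,\ 1-2^{-n}\le s<1-2^{-n-1}\}.
\]
The boxes $W_I$ tile $\D$ and have bounded hyperbolic diameter.

For a univalent map $f:\D\to\D$, put $\rho(z)=(1-|z|^2)|f'(z)|$ and $\rho_I=\rho(z_I)$. Thus $\rho(z)=\CR_{f(\D)}(f(z))$, and $\rho\asymp\rho_I$ on $W_I$. A radius passes through the boxes of one branch, and any geodesic segment of $\D$ stays within bounded hyperbolic distance of the union of two radii. Hence, with suprema over branches $\mathcal R$,
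\begin{align}
\Lambda(f,2^{-n})&\le C\sup_{\mathcal R}\sum_{I\in\mathcal R,\ |I|\ge n}\rho_I,\label{Lam}\\
L_j(f(\D))&\le C\sup_{\mathcal R}\#\{I\in\mathcal R:\ \rho_I\ge e^{-j-C}\}.\label{Lj}
\end{align}

Fix a smooth radial probability density $\psi$ supported in $B(0,1/100)$. For a field $h$ and a univalent map $F:\D\to\D$, put
\[
h[F]=\langle h\circ F,\psi\rangle-\langle h,\psi\rangle .
\]
Let $\phi_z(\zeta)=(\zeta+z)/(1+\bar z\zeta)$. To a field $\tilde h$ and a value of $Q$ we associate
\begin{equation}\label{defV}
V_I=-\tilde h[\phi_{z_I}]-Q\log(1-|z_I|^2).
\end{equation}
Finally, let $\mathcal P(z)=(1-|z|^2)/|1-z|^2$ and $\mathcal P_I=\mathcal P(z_I)$. Then $\mathcal P\asymp\mathcal P_I$ on $W_I$.

\subsection{Auxiliary results}

The first result bounds the field simultaneously over all conformal maps.

\begin{proposition}\label{pr:field}
Let $a>2$. Almost surely there is $A\in[0,\infty)$ such that
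\[
|\Gamma[F]|\le a\log(1/|F'(0)|)+A
\]
for every univalent map $F:\D\to\D$.
\end{proposition}

The next two results concern the arcs on which $V$ is low.

\begin{proposition}\label{pr:crit}
Let $Q=2$, $\tilde h=\Gamma$ and $p>2$. Almost surely there is $k_0$ such that the following holds for all integers $k\ge k_0$. Every arc with $V_I\le k$ satisfies $|I|\le e^{pk}$, and no branch contains more than $k^5$ such arcs.
\end{proposition}

\begin{proposition}\label{pr:tip}
Let $\kappa\neq4$ and $\tilde h=\Gamma+\sigma\log|\cdot-1|$. Let $E_k$ be the event that $V_I\ge-k$ for all $I$ and that some branch contains more than $k^5$ arcs with $V_I\le k$. Then, for all large integers $k$,
\[
\E\Big[\one_{E_k}\sum_I\mathcal P_I^2\,\one_{\{V_I\le k\}}\Big]\le Ce^{-ck^{3/2}} .
\]
\end{proposition}

The last two results are deterministic. They transfer estimates from one time to another.

\begin{lemma}\label{le:dense}
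Let $f,g:\D\to\D$ be univalent maps fixing $0$, such that $g(\D)$ is a dense subset of $f(\D)$. Then, for $\eps\le1/4$,
\[
\Lambda(f,\eps)\le C\Lambda(g,\sqrt\eps)+C(\log(1/\eps))^{-1/2}.
\]
\end{lemma}

\begin{lemma}\label{le:stable}
The following holds for all $j$ larger than a universal constant. Let $D'\subset D\subset\D$ be simply connected, and let $\alpha$ be a compact geodesic segment of $D'$. Assume that
\begin{enumerate}
\item[(a)] $\ell_i(\alpha)\le i^6$ for all integers $i>j$;
\item[(b)] $\CR_D\le(1+e^{-100j})\CR_{D'}$ on $\{\CR_{D'}>e^{-j}\}$.
\end{enumerate}
Then $\ell_j(\alpha)\le26+20L_{2j}(D)$.
\end{lemma}

\subsection{Proofs of the theorems}

\subsubsection{Idea of the proof}

The variables $V_I$ behave like a branching random walk for which $\sum_{|I|=n}e^{-V_I}$ has mean of order $2^{(2-Q)n}$. Under \eqref{change}, $V_I$ is small whenever $\rho_I$ is large. Propositions \ref{pr:field} and \ref{pr:crit} therefore show that $\rho_I$ is summable along every branch, even in the boundary case $Q=2$.

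For $\kappa\le4$ nothing is swallowed, and Lemma \ref{le:dense} carries this estimate from time $T$ to all earlier times. For $\kappa>4$ we use instead that $\log\CR_{D_t}$ decreases at rate $\mathcal P^2$. Proposition \ref{pr:tip} then says that the domain hardly moves at scale $e^{-j}$ during the times at which $L_j$ is large. The sum in that proposition is in the boundary case when $\kappa=8$. Finally, Lemma \ref{le:stable} shows that so small a motion cannot increase $L_j$ by much.

\subsubsection{Proof of Theorem \ref{th:coupling}}

Fix $a>2$ and $p>2$ with $\theta<1/(p(2+a))$. By absolute continuity, Proposition \ref{pr:field} applies to $h$, and Proposition \ref{pr:crit} applies to $\tilde h$. As $\log|f'|$ is harmonic, \eqref{change} and the mean value property give
\[
\Big|V_I+h[f\circ\phi_{z_I}]-h[f]+Q\log\frac{\rho_I}{|f'(0)|}\Big|\le\osc b .
\]
Since $|(f\circ\phi_{z_I})'(0)|=\rho_I$, we obtain for all $I$
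\begin{equation}\label{compare}
(Q-a)\log\frac1{\rho_I}-A'\le V_I\le(Q+a)\log\frac1{\rho_I}+A',
\end{equation}
where $A'=2A+(Q+a)\log(1/|f'(0)|)+\osc b$. In particular $\rho_I\le\exp\big((A'-V_I)/(Q+a)\big)$.

Suppose that $Q=2$. Let $n>e^{pk_0}$, and let $k$ be the largest integer with $e^{pk}<n$. All arcs with $|I|\ge n$ satisfy $V_I>k$. Hence, along any branch,
\[
\sum_{|I|\ge n}\rho_I\le e^{A'/(2+a)}\sum_{i\ge k}(i+1)^5e^{-i/(2+a)}\le Ce^{A'/(2+a)}n^{-\theta}.
\]
If $Q>2$, then Proposition \ref{pr:crit} and \eqref{defV} give $V_I\ge(Q-2)(|I|-1)\log2$ for $|I|>e^{pk_0}$. The same sum then decays geometrically in $n$.

For the generations up to $e^{pk_0}$ we use $\rho_I\le1$. By \eqref{Lam}, the theorem holds with $M$ equal to a deterministic increasing function of $A'$ and $k_0$. Since $A$ depends only on $h$ and $k_0$ only on $\tilde h$, the tightness follows. \qed

\subsubsection{Proof of Theorem \ref{th:joint}}

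Consider the $\delta$-approximation, and put $h^\circ=h+\beta\log|\cdot|$ and $h_t^\circ=h_t+\beta\log|\cdot|$. By \eqref{stat}, these two fields have a law which does not depend on $\delta$ and is absolutely continuous with respect to that of $\Gamma$. They satisfy \eqref{change} with $f=f_t$ and $b(z)=-\beta\log|f_t(z)/z|$. The growth theorem gives $e^{-t}/4\le|f_t(z)/z|\le1$, so that
\begin{equation}\label{oscb}
\osc b\le\beta(t+\log4).
\end{equation}
Thus Theorem \ref{th:coupling} applies to $f_T$, with a constant which is tight in $\delta$.

For $\kappa\le4$, SLE$_\kappa$ is a simple curve \cite{RS}. Each step of the approximation therefore removes a nowhere dense set, and $D_T$ is dense in $D_t$ for all $t\le T$. By Lemma \ref{le:dense},
\begin{equation}\label{alltimes}
\Lambda(f_t,\eps)\le M'(\log(1/\eps))^{-\theta}\qquad\text{for all }t\le T,\ \eps\le1/4,
\end{equation}
with $M'$ tight in $\delta$. For a fixed value of $M'$, the condition \eqref{alltimes} is closed. By the portmanteau theorem, every QLE satisfies it almost surely for some finite $M'$.

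Now let $|z-w|\le\eps$. Project both points radially onto $\overline B(0,1-\sqrt\eps)$, where $|f_t'|\le\eps^{-1/2}$. This gives
\[
|f_t(z)-f_t(w)|\le2\Lambda(f_t,\sqrt\eps)+\sqrt\eps,
\]
and \eqref{modulus} follows. Joint continuity on $[0,T]\times\D$ then extends to $[0,T]\times\overline\D$. Moreover, on the set of families which satisfy \eqref{alltimes} with a given $M'$, locally uniform convergence implies uniform convergence. Since $M'$ is tight, the convergence in law holds for the uniform norm. \qed

\subsubsection{Proof of Theorem \ref{th:all}}

The case $\kappa=4$ is contained in \eqref{alltimes}. Let $\kappa\ne4$, and fix $T>0$ and $a\in(2,Q)$. We work with the $\delta$-approximation until the last step.

\medskip\noindent\emph{Step 1: good times.}
For $u\le T$, let $V_I^u$, $E_k^u$ and $\rho_I^u$ be associated with the rotated field $h_u^\circ(U_u\,\cdot)$ and the rotated map $f_u(U_u\,\cdot)$. By \eqref{stat}, this field has the law considered in Proposition \ref{pr:tip}. By \eqref{oscb}, the inequalities \eqref{compare} hold for all $u\le T$ simultaneously, with a single constant $A'$ whose law does not depend on $\delta$.

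Put $k_j=\lceil3Qj\rceil$. Since $a<Q$, for $j\ge A'+C$, for all $u\le T$ and for all $I$ we have
\begin{equation}\label{barrier}
V_I^u\ge-k_j,\qquad\text{and}\qquad \rho_I^u\ge e^{-j-C}\ \Longrightarrow\ V_I^u\le k_j .
\end{equation}
Call the time $u$ \emph{$j$-good} if $L_j(D_u)\le C_1j^5$. We choose the constant $C_1$ so large that two properties hold. First, time $0$ is $j$-good for all $j\geq1$. Second, if $j\ge A'+C$, then $E^u_{k_j}$ occurs at every time $u\le T$ which is not $j$-good. This is possible by \eqref{Lj} and \eqref{barrier}. By lower semicontinuity, the set of $j$-good times is closed.

\medskip\noindent\emph{Step 2: little happens outside the good times.}
The map $g_u=f_u^{-1}$ solves $\partial_ug_u=g_u(U_u+g_u)/(U_u-g_u)$, and $\CR_{D_u}=(1-|g_u|^2)/|g_u'|$. Differentiating, we find
\begin{equation}\label{speed}
\partial_u\log\CR_{D_u}(w)=-\mathcal P\big(g_u(w)/U_u\big)^2 .
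\end{equation}
Let $j\ge A'+C$ and $t\le T$, and let $s$ be the last $j$-good time in $[0,t]$. Let $w\in D_t$ satisfy $\CR_{D_t}(w)>e^{-j}$. For $u\le t$ we also have $\CR_{D_u}(w)>e^{-j}$. By \eqref{barrier}, the point $g_u(w)/U_u$ thus lies in a box $W_I$ with $V_I^u\le k_j$. Integrating \eqref{speed} over $(s,t]$ gives
\[
\log\frac{\CR_{D_s}(w)}{\CR_{D_t}(w)}\le Z_j:=C\int_0^T\one_{E^u_{k_j}}\sum_I\mathcal P_I^2\,\one_{\{V_I^u\le k_j\}}\,du .
\]
By Proposition \ref{pr:tip} and Fubini's theorem, $\E Z_j\le CTe^{-cj^{3/2}}$ for large $j$.

Fix $\eps_0>0$. By Markov's inequality, there is $j_1$ independent of $\delta$ such that the event
\[
\mathcal G=\{A'+C\le j_1\}\cap\{Z_j\le e^{-60j}\text{ for all }j\ge j_1\}
\]
has probability at least $1-\eps_0$. We may take $j_1$ so large that Lemma \ref{le:stable} applies and $26+20C_1(2j)^5\le j^6$ for all $j\ge j_1$.

\medskip\noindent\emph{Step 3: induction from small scales to large scales.}
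We claim that on $\mathcal G$,
\begin{equation}\label{count}
L_j(D_t)\le j^6\qquad\text{for all }t\le T,\ j\ge j_1 .
\end{equation}
Fix $t\le T$ and a compact geodesic segment $\alpha$ of $D_t$. It has finite hyperbolic length, so $\ell_i(\alpha)\le i^6$ for all large $i$. Suppose that this holds for all $i>j$, where $j\ge j_1$, and let $s$ be the last $2j$-good time in $[0,t]$. By Step 2 at scale $2j$, the domains $D'=D_t$ and $D=D_s$ satisfy assumption (b) of Lemma \ref{le:stable}. Hence
\[
\ell_j(\alpha)\le26+20C_1(2j)^5\le j^6 .
\]
Downward induction on $j$ proves \eqref{count}.

\medskip\noindent\emph{Step 4: the limit.}
The condition \eqref{count} is closed, so every QLE satisfies it with probability at least $1-\eps_0$. As $\eps_0$ is arbitrary, it holds almost surely for some random $j_1$.

On this event, fix any $t\le T$ and $j\ge j_1$. Since $D_t$ has finite area, $(1-|z|^2)|f_t'(z)|\to0$ as $|z|\to1$. For small $\eps$, \eqref{length} therefore gives
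\[
\Lambda(f_t,\eps)\le\sum_{i\ge j}e^{-i}(i+1)^6 .
\]
Thus $\Lambda(f_t,\eps)\to0$. It follows that $f_t(sx)$ converges uniformly in $x\in\partial\D$ as $s\uparrow1$, which gives the other assertions. It remains to let $T$ run through the integers. \qed

\section{Two lemmas on nested domains}\label{sec:geom}

\subsection{Proof of Lemma \ref{le:dense}}

Fix $x\in\partial\D$. The domain $f(\D)$ has area at most $\pi$. By the length--area inequality, there is $s\in(\eps,\sqrt\eps)$ such that the crosscut $\mathcal C=f(\D\cap\partial B(x,s))$ has length at most $C(\log(1/\eps))^{-1/2}$. Let $W=f(\D\cap B(x,s))$. This set does not contain $0$.

Take a point $g(ry)\in W$, with $|y|=1$ and $r<1$. The path $g([0,r]y)$ meets $\mathcal C$ at a point $g(r_0y)=f(\zeta)$. The Schwarz lemma for $f^{-1}\circ g$ gives $r_0\ge|\zeta|\ge1-\sqrt\eps$. So $g(ry)$ is joined to $\mathcal C$ within $f(\D)$ by a path of length at most $\Lambda(g,\sqrt\eps)$.

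Such points are dense in $W$. Hence the inner distance in $f(\D)$ between any two points of $W$ is at most
\[
2\Lambda(g,\sqrt\eps)+C(\log(1/\eps))^{-1/2}.
\]
We conclude by applying the Gehring--Hayman theorem to the geodesic segments $f([1-\eps,r]x)$ and letting $r\uparrow1$. \qed

\subsection{Proof of Lemma \ref{le:stable}}

Let $\alpha^*$ be the geodesic segment of $D$ which has the same endpoints as $\alpha$. Call $z\in\alpha$ \emph{admissible} if $\CR_{D'}(z)>e^{-j}$ and if $z$ is at hyperbolic distance at least $3$ in $D'$ from both endpoints. The main point is to show that every admissible point is within hyperbolic distance $1$ of $\alpha^*$ in $D$.

\medskip\noindent\emph{Step 1: normalization.}
Fix an admissible point $z$. Choose conformal maps $G:\D\to D'$ and $F:\D\to D$ sending $0$ to $z$, such that $\alpha=G([-x_-,x_+])$ with $x_\pm\in[0.99,1)$, and such that $\omega=F^{-1}\circ G$ has $\omega'(0)>0$. By (b), $\omega'(0)\ge1-e^{-100j}$. The Schwarz--Pick lemma for $\omega(\zeta)/\zeta$ gives
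\begin{equation}\label{nearid}
|\omega(\zeta)-\zeta|\le\frac{3e^{-100j}}{1-|\zeta|}.
\end{equation}
Put $r=1-e^{-50j}$ and $r'=1-4e^{-50j}$. By Rouch\'e's theorem, $\omega(B(0,r))\supset B(0,r')$. Since $\omega$ is injective, it follows that $|\omega(\zeta)|\ge r'$ whenever $|\zeta|\ge r$.

\medskip\noindent\emph{Step 2: the thin part of $\alpha$ is covered by few small discs.}
Consider the components of $\alpha\cap\{\CR_{D'}<e^{-8j}\}$ which meet $\{\CR_{D'}\le e^{-9j}\}$. None of them contains $z$. Each one therefore contains an arc along which $\CR_{D'}$ goes from $e^{-9j}$ to $e^{-8j}$, and this arc contributes at least $j/4\ge1$ to $\ell_{9j}(\alpha)$. By (a), there are at most $(9j)^6$ such components. By (a) and \eqref{length}, each of them has Euclidean length at most $e^{-7j}$. Thus $\alpha\cap\{\CR_{D'}\le e^{-9j}\}$ is covered by $(9j)^6$ discs of radius $e^{-7j}$.

\medskip\noindent\emph{Step 3: the curve $\omega([0,x_+])$ cannot turn.}
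We claim that $|\arg\omega(x_+)|\le\pi/4$. If $x_+\le r$, this follows from \eqref{nearid}. Suppose that $x_+>r$ and that the claim fails. The curve $\omega([r,x_+])$ starts at a point whose argument is close to $0$, and it stays in $\{r'\le|\zeta|<1\}$. So it meets the segment $[r',1)e^{i\vartheta}$ for every $\vartheta$ in some interval of length $\pi/8$.

The Cauchy--Schwarz inequality and the bound $\pi$ on the area of $D$ give
\[
\int_0^{2\pi}\int_{r'}^1|F'(se^{i\vartheta})|\,ds\,d\vartheta\le Ce^{-25j}.
\]
Hence the inner integral is at most $e^{-10j}$ for all $\vartheta$ in a subset $\Theta$ of our interval of measure at least $\pi/16$.

For $\vartheta\in\Theta$, the radial limit $F(e^{i\vartheta})\in\partial D$ exists and lies within $e^{-10j}$ of a point $w\in\alpha$. This limit is not in $D'$, so $\CR_{D'}(w)\le4e^{-10j}\le e^{-9j}$. By Step 2, the points $F(e^{i\vartheta})$, $\vartheta\in\Theta$, lie in $(9j)^6$ discs of radius $2e^{-7j}$. Since $\dist(z,\partial D)\ge e^{-j}/4$, Beurling's estimate yields
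\[
\frac1{32}\le\frac{|\Theta|}{2\pi}\le C(9j)^6e^{-3j}.
\]
This is false for large $j$, and the claim is proved.

In the same way, $|\arg(-\omega(-x_-))|\le\pi/4$. The points $\omega(x_+)$ and $\omega(-x_-)$ therefore subtend an angle of at least $\pi/2$ at the origin. The geodesic which joins them then passes within hyperbolic distance $1$ of the origin. In other words, there is $z^*\in\alpha^*$ at distance at most $1$ from $z$ in $D$.

\medskip\noindent\emph{Step 4: counting.}
Let $z_1,\dots,z_N$ be a maximal family of admissible points at mutual distances at least $10$ in $D'$. Then $\ell_j(\alpha)\le6+20N$. By \eqref{nearid}, Rouch\'e's theorem and injectivity, these points are at mutual distances at least $9$ in $D$. So the points $z_i^*$ are at mutual distances at least $7$.

If $N\ge2$, each $z_i^*$ is the endpoint of a subarc of $\alpha^*$ of hyperbolic length $1$, and these subarcs are disjoint. On them, $\CR_D>e^{-j-8}\ge e^{-2j}$. Thus $N\le1+L_{2j}(D)$ in all cases, which proves the lemma. \qed

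\section{Low arcs are rare along every branch}\label{sec:gauss}

\subsection{Comparison with Brownian motion}

Write $\Gamma=\fh+\Gamma^0$. Here $\Gamma^0$ is a Dirichlet free field and $\fh$ is the independent harmonic function
\[
\fh(z)=\operatorname{Re}\sum_{\nu\ge1}\sqrt{2/\nu}\,N_\nu z^\nu,\qquad \E[\fh(z)\fh(w)]=-2\log|1-z\bar w|,
\]
where the $N_\nu$ are independent and have independent standard Gaussian real and imaginary parts.

Put $X_I=\Gamma[\phi_{z_I}]$. By the mean value property, $X_I-\fh(z_I)=\Gamma^0[\phi_{z_I}]$. This has bounded variance, by the conformal invariance of $\Gamma^0$. Let $q(I,J)$ be the largest $q\le\min(|I|,|J|)$ such that $I_q$ and $J_q$ are equal or adjacent. Then $|1-z_I\bar z_J|\asymp2^{-q(I,J)}$, and so
\begin{equation}\label{cov}
\E[X_IX_J]=2q(I,J)\log2+O(1).
\end{equation}

\begin{lemma}\label{le:walk}
Let $|I|=n$, and let $Y_i=c_i-X_{I_i}$ for $0\le i\le n$, where the $c_i$ are deterministic and $|c_i|\le K$. With constants depending only on $K$, we have for all $y\ge1$
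\begin{align}
\P\big(\min_iY_i\ge-y,\ Y_n\le y\big)&\le Cy^3(n+1)^{-3/2}+C(n+1)e^{-cy^2},\label{ballot}\\
\P\big(\min_iY_i\ge-y,\ \#\{i:Y_i\le y\}\ge y^4\big)&\le C(n+1)e^{-cy^2}.\label{visits}
\end{align}
\end{lemma}

\begin{proof}
Let $S_i=-\operatorname{Re}\sum_{\nu\le2^i}\sqrt{2/\nu}\,N_\nu x_I^\nu$. This process has independent increments. We may thus write $S_i=B(v_i)$, where $B$ is a standard Brownian motion and $v_i=\sum_{\nu\le2^i}2/\nu$. With $v_{-1}=0$, we have $1\le v_i-v_{i-1}\le2$. For $z=z_{I_i}$, the variance of $\fh(z)+S_i$ is
\[
\sum_{\nu\le2^i}\frac2\nu|z^\nu-x_I^\nu|^2+\sum_{\nu>2^i}\frac2\nu|z|^{2\nu}\le C,
\]
because $|z-x_I|\le C2^{-i}$ and $|z|=1-2^{-i}$. So the variables $Y_i-S_i$ are Gaussian with bounded means and variances.

Outside an event of probability at most $C(n+1)e^{-cy^2}$, we therefore have $|Y_i-S_i|\le y$ for all $i$, and $B$ oscillates by at most $y$ on each $[v_{i-1},v_i]$. In that case $\min_iY_i\ge-y$ implies $B\ge-3y$ on $[0,v_n]$, and $Y_i\le y$ implies $B(v_i)\le2y$. The reflection principle gives
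\[
\P\Big(\inf_{[0,v]}B\ge-3y,\ B(v)\le2y\Big)\le Cy^3v^{-3/2},
\]
which proves \eqref{ballot}.

For \eqref{visits}, let $\tau_1$ be the first index $i$ with $B(v_i)\le2y$, and let $\tau_{l+1}$ be the first such index with $i\ge\tau_l+y^2$. If there are $y^4$ such indices in $[0,n]$, then at least $y^2/2$ of the $\tau_l$ are at most $n$. Given the past at time $v_{\tau_l}$, the event $B(v_{\tau_l}+y^2)<-3y$ has probability at least $\P(B(1)<-5)>0$. By the strong Markov property, the probability that $B$ stays above $-3y$ through all these stopping times is at most $Ce^{-cy^2}$.
\end{proof}

For $\lambda>0$, let $\P_I^*$ be the probability measure with density proportional to $e^{-\lambda V_I}$. For any event $G$ and any real $y$,
\begin{equation}\label{tilt}
\P(V_I\le y,\ G)\le e^{\lambda y}\,\E[e^{-\lambda V_I}]\,\P_I^*(V_I\le y,\ G).
\end{equation}
Under $\P_I^*$, the Gaussian family $(V_J)$ keeps its covariance, and the mean of $V_J$ is lowered by $\lambda\E[X_IX_J]$.

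\subsection{Proof of Proposition \ref{pr:crit}}

Here $V_I=2|I|\log2-X_I+O(1)$, and we take $\lambda=1$. By \eqref{cov}, $\E[e^{-V_I}]\le C2^{-|I|}$, and the variables $V_{I_i}$ have bounded means under $\P_I^*$. So Lemma \ref{le:walk} applies to them under $\P_I^*$.

Put $n_k=e^{pk}$ and $y_k=(p+1)k$. Let $\mathcal B_k$ be the event that $V_I\ge-y_k$ for all arcs with $|I|\le n_{k+1}$. Summing \eqref{tilt} over these arcs gives
\[
\P(\mathcal B_k^c)\le Cn_{k+1}e^{-y_k}\le Ce^{-k}.
\]

By \eqref{tilt} and \eqref{ballot}, the probability that $\mathcal B_k$ occurs and that $V_I\le k$ for some arc with $n_k<|I|\le n_{k+1}$ is at most
\[
Ce^k\sum_{n_k<n\le n_{k+1}}\big(k^3n^{-3/2}+ne^{-ck^2}\big)\le Ck^3e^{-(p/2-1)k}.
\]
These bounds are summable in $k$. So almost surely, for all large $k$, we have $V_I>k$ whenever $n_k<|I|\le n_{k+1}$. Applying this to every larger value of $k$ as well, we get $V_I>k$ whenever $|I|>n_k$. This is the first assertion.

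Suppose next that $\mathcal B_k$ occurs and that some branch contains more than $k^5$ arcs with $|I|\le n_k$ and $V_I\le k$. For large $k$ we have $k^5\ge y_k^4$. Apply \eqref{tilt} and \eqref{visits} to the last of these arcs, and sum over its possible values. The probability of our event is then at most $Ce^kn_k^2e^{-ck^2}$. The Borel--Cantelli lemma completes the proof. \qed

\subsection{Proof of Proposition \ref{pr:tip}}

In this case
\[
V_I=Q|I|\log2-\sigma\log|1-z_I|-X_I+O(1).
\]
For an arc $I$ of generation $n$, put $m=\max(0,\lfloor-\log_2|1-z_I|\rfloor)$ and $r=n-m\ge0$. At most $C2^r$ arcs have given values of $(m,r)$. They satisfy
\[
\mathcal P_I\asymp2^{m-r},\qquad |1-z_{I_i}|\asymp2^{-\min(i,m)}\quad(0\le i\le n).
\]
We take
\[
\lambda=\frac{Q+\sigma}2=\frac2{\sqrt\kappa}+\frac{\sqrt\kappa}4 .
\]
Then $\sqrt2\le\lambda\le Q$, and $\lambda=\sqrt2$ only for $\kappa=8$. The mean of $V_I$ is $(2\lambda m+Qr)\log2+O(1)$, and its variance is $2(m+r)\log2+O(1)$. Therefore
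\[
\E[e^{-\lambda V_I}]\le C2^{-\lambda^2m-\lambda(Q-\lambda)r}\le C4^{-m}.
\]
By \eqref{tilt}, the expectation in the proposition is at most
\begin{equation}\label{sum}
Ce^{\lambda k}\sum_{m,r\ge0}2^{-r}\max_I\P_I^*(V_I\le k,\ E_k),
\end{equation}
where the maximum is over the arcs with parameters $(m,r)$. Under $\P_I^*$, the variables $V_{I_0},\dots,V_{I_m}$ have bounded means, so Lemma \ref{le:walk} applies to them. We set $N=\exp(k^{3/2})$ and distinguish three situations.

\paragraph{Situation 1: $m>N$.}
Under $\P_I^*$, the variable $V_{I_m}-V_I$ has mean and variance $O(r+1)$. For a large constant $K$, it exceeds $K(r+\log m)$ with probability at most $m^{-2}$. We apply \eqref{ballot} to the arc $I_m$, with $y=k+K(r+\log m)$. Since $k\le\log m$, we get
\[
\P_I^*(V_I\le k,\ E_k)\le C(r+\log m)^3m^{-3/2}.
\]
These terms contribute at most $Ce^{\lambda k}N^{-1/3}$ to \eqref{sum}.

\paragraph{Situation 2: $m\le N$ and $r>k^2$.}
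We bound the probability by $1$. These terms contribute at most $Ce^{\lambda k}N2^{-k^2}$.

\paragraph{Situation 3: $m\le N$ and $r\le k^2$.}
We show that $\P_I^*(E_k)\le CNe^{-ck^2}$. For an arc $J$, put
\[
q=q(I,J),\qquad d=|J|-q,\qquad \Delta_J=V_J-V_{I_q}.
\]
At most $3\cdot2^d$ arcs have given values of $(q,d)$, and $q\le n\le CN$. By \eqref{cov}, $\Delta_J$ has variance $2d\log2+O(1)$, and its covariance with $V_I$ is $O(1)$.

Moreover $|z_J-z_{I_q}|\le C2^{-q}$ and $|1-z_{I_q}|\ge2^{-q}$, so that $|1-z_J|\le C|1-z_{I_q}|$. Hence the mean of $\Delta_J$ under $\P_I^*$ is at least $Qd\log2-C$. The exponential Markov inequality gives
\[
\P_I^*(\Delta_J\le2k)\le Ce^{2k}2^{-(Q-1)d}.
\]
We sum this over the arcs with $d>k^2$, which is possible because $Q>2$. For the arcs with $d=0$ we use the Gaussian tail bound. Outside an event of $\P_I^*$-probability at most $CNe^{-ck^2}$, we then have
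\begin{equation}\label{offspine}
\Delta_J>2k\ \text{ whenever }d>k^2,\qquad \Delta_J\ge-k\ \text{ whenever }d=0 .
\end{equation}

Suppose that $E_k$ and \eqref{offspine} both hold. Consider a branch $(J_i)$ which contains more than $k^5$ arcs with $V_{J_i}\le k$. There is $q_*\le n$ such that $q(I,J_i)=\min(i,q_*)$ for all $i$.

Since $V_{I_{q_*}}\ge-k$, the first part of \eqref{offspine} shows that $V_{J_i}>k$ for $i>q_*+k^2$. For $i\le q_*$, the second part shows that $V_{J_i}\le k$ implies $V_{I_i}\le2k$. As $n-m\le k^2$, at least $k^5-2k^2$ indices $i\le m$ satisfy $V_{I_i}\le2k$. This number exceeds $(2k)^4$ when $k$ is large. By \eqref{visits} with $y=2k$, this has $\P_I^*$-probability at most $CNe^{-ck^2}$, as required.

\medskip
Adding the three contributions, we find that \eqref{sum} is at most
\[
Ce^{\lambda k}\big(N^{-1/3}+N^2e^{-ck^2}\big)\le Ce^{-c'k^{3/2}}
\]
for some $c'>0$. \qed

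\section{The field is bounded uniformly over conformal maps}\label{sec:field}

We prove Proposition \ref{pr:field}. Fix $\eps>0$ with $2+2\eps<a$.

\medskip\noindent\emph{Reduction to a grid.}
For an integer $j\ge0$, let $\mathcal N_j$ be the set of points $w\in10^{-3}e^{-j}\mathbb Z^2$ with $1-|w|\ge e^{-j}/12$. For such a point, put $F_{w,j}(\zeta)=w+e^{-j}\zeta/12$.

Let $F:\D\to\D$ be univalent, with $e^{-j-1}<|F'(0)|\le e^{-j}$, and let $w$ be a grid point nearest to $F(0)$. By Koebe's theorems, $w\in\mathcal N_j$, and the image of $\psi$ under $F_{w,j}^{-1}\circ F$ is a probability density supported in $B(0,1/4)$ whose $C^1$ norm is at most $C$. Hence
\[
|\Gamma[F]-\Gamma[F_{w,j}]|\le CY_{w,j},\qquad Y_{w,j}=\big\|\Gamma\circ F_{w,j}-\langle\Gamma\circ F_{w,j},\psi\rangle\big\|_{H^{-1}(B(0,1/2))}.
\]
On $B(0,1/2)$, the covariance of $\Gamma\circ F_{w,j}$ is the sum of $-\log|\zeta-\zeta'|$, a constant, and a uniformly bounded function. The centering removes the constant, so $\E[Y_{w,j}^2]\le C$. By Gaussian concentration, $\P(Y_{w,j}>y)\le Ce^{-cy^2}$. As $\mathcal N_j$ has $O(e^{2j})$ points, almost surely $\max_wCY_{w,j}\le\eps j$ for all large $j$.

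\medskip\noindent\emph{The bound on the grid.}
We have $\Gamma[F_{w,j}]=\fh(w)+\xi_{w,j}$, where $\xi_{w,j}=\Gamma^0[F_{w,j}]$ is independent of $\fh$. Put $i=\lceil-\log(1-|w|)\rceil$, so that $0\le i\le j+3$. The variances of $\fh(w)$ and $\xi_{w,j}$ are $2i+O(1)$ and $j-i+O(1)$, respectively. We use two union bounds.

First, $O(e^{2j-i})$ points of $\mathcal N_j$ have a given value of $i$, and for each of them
\[
\E\big[e^{\pm(\fh(w)+2\xi_{w,j})}\big]\le Ce^{2j-i}.
\]
So, with probability at least $1-C(j+1)e^{-\eps j}$,
\begin{equation}\label{first}
|\fh(w)+2\xi_{w,j}|\le4j-2i+\eps j\qquad\text{for all }w\in\mathcal N_j .
\end{equation}

Second, the points with a given value of $i$ lie within bounded hyperbolic distance of a set of $O(e^i)$ points $w'$, for which $\E[e^{\pm\fh(w')}]\le Ce^i$. The corresponding differences $\fh(w)-\fh(w')$ have bounded variance. So, with probability at least $1-C(j+1)e^{-\eps j/2}$,
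\begin{equation}\label{second}
|\fh(w)|\le2i+\eps j\qquad\text{for all }w\in\mathcal N_j .
\end{equation}

Adding \eqref{first} and \eqref{second} gives $|\Gamma[F_{w,j}]|\le(2+\eps)j$. By the Borel--Cantelli lemma, almost surely for all large $j$, every $F$ with $e^{-j-1}<|F'(0)|\le e^{-j}$ satisfies
\[
|\Gamma[F]|\le(2+2\eps)j\le a\log(1/|F'(0)|).
\]
The remaining values of $j$ involve finitely many grid points and are absorbed in $A$. \qed

\end{document}
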